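# A sharp Lyapunov inequality for the cut locus, and a characterization of polyhedral cut loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Prasad proved that the squared distance from a submanifold N is Morse–Bott off the cut locus K, and that its gradient flow deforms M∖K onto N. We prove that, for every smooth metric, the distance to K is a strict Lyapunov function for this flow near K, and we find the optimal exponent. Hence, in a closed manifold, the complement of every small metric neighbourhood of K is a flow-invariant disc bundle over N, even when K is not triangulable. We then prove a converse in all dimensions: a polyhedron is the cut locus of N for some metric if and only if it is a spine of the exterior of N.

## 1. Introduction

Smooth means $C^\infty$. Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$. Let $N$ be a nonempty properly embedded submanifold of positive codimension, with normal bundle $\nu$.

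An *$N$-segment* is a unit speed geodesic realizing the distance from $N$ to its endpoint. For a unit normal vector $x\in S\nu$, put $\gamma_x(t)=\exp(tx)$. The *cut time* $s(x)$ is the supremum of the $t$ for which $\gamma_x|_{[0,t]}$ is an $N$-segment. Write
$$K=\mathrm{Cu}(N)=\{\gamma_x(s(x)):s(x)<\infty\},\qquad u=d(\cdot,N),\qquad \delta=d(\cdot,K).$$

### Previous results

Basu and Prasad [BP, Theorem A] proved that $u^2$ is Morse–Bott on $M\setminus K$ and that its gradient flow deforms $M\setminus K$ onto $N$. For closed $M$ they proved that $M/K$ is the Thom space of $\nu$ (Theorem C) and that $M\setminus N$ deformation retracts onto $K$. They deduced that the cut locus of a homology $k$-sphere in $S^n$, $n\ge k+3$, is homotopy equivalent to $S^{n-k-1}$ (Theorem D).

Bhowmick and Prasad [BhP] extended the two retractions to Finsler manifolds. Bhowmick [Bh] proved Hausdorff stability of $K$ under $C^2$ perturbations. The main general regularity theorem is that $s$ is locally Lipschitz where finite, due to Itoh–Tanaka [IT] and Li–Nirenberg [LN]. See [CCF] for the topology of the singular set of the distance from an arbitrary closed set.

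These results do not describe the metric neighbourhoods $\{\delta\le\varepsilon\}$. Omori [O] showed that, for analytic data with constant cut time, $K$ is a submanifold and $M$ is a union of disc bundles over $N$ and $K$. In general, however, $K$ need not be triangulable [GS].

In the converse direction, Itoh and Vîlcu [IV] realized every finite connected graph as a cut locus on a surface, and asked for an extension to higher dimensions. Their introduction surveys earlier constructions, including Bérard-Bergery's for submanifolds.

### New results

**Theorem 1.** For every compact $Z\subset M$ there are $c,\varepsilon_0>0$ with the following property. Let $z\in Z$ satisfy $0<\delta(z)\le\varepsilon_0$. Let $y$ be any nearest point of $K$ to $z$, and let $v\in T_zM$ be the unit vector pointing to $y$. Then
$$u(y)-u(z)\ge c\,\delta(z)^{4/3},\qquad \langle\nabla u(z),v\rangle\ge c\,\delta(z)^{1/3}.$$
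Both exponents are optimal in every dimension.

**Corollary 2.** If $M$ is closed, there are $C,\varepsilon_0>0$ such that the following hold.

1. We have $s(x)-t\le C\,\delta(\gamma_x(t))^{2/3}$ for $0\le t\le s(x)$. The exponent is optimal.
2. For $0<\varepsilon<\varepsilon_0$ there is a Lipschitz function $s_\varepsilon$ on $S\nu$, with $0<s_\varepsilon<s$, such that
$$\{\delta\ge\varepsilon\}=\{\gamma_x(t):x\in S\nu,\ 0\le t\le s_\varepsilon(x)\}.$$
Thus $\{\delta\ge\varepsilon\}$ is a disc bundle over $N$, and the flow of $-\nabla u^2$ deforms it within itself onto $N$. Moreover, $M/\{\delta\le\varepsilon\}$ is the Thom space of $\nu$.
3. For such $\varepsilon$, the set $\{\delta\le\varepsilon\}$ is the mapping cylinder of the cut point map $S\nu\to K$, with $\delta$ as height function.

The deformation in Theorem A and the homeomorphism in Theorem C of [BP] are the limiting case $\varepsilon\to0$.

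A *smooth polyhedron* is a set $f(P)$, where $f$ is a smooth triangulation of $M$ and $P$ is a nonempty finite subcomplex of dimension less than $n$. Here a smooth triangulation is a homeomorphism from a simplicial complex that is a smooth embedding on each closed simplex. A *domain* is a compact smooth codimension-zero submanifold with boundary.

**Theorem 3.** Let $K$ be any smooth polyhedron in $(M,g)$. Every neighbourhood of $K$ contains a domain $W$ with $\mathrm{Cu}(\partial W)\cap W=K$.

Neither $g$ nor $K$ is perturbed. For example, every finite simplicial complex of positive codimension in $\mathbb R^n$ is exactly the closure of the medial axis of a smooth domain.

Now let $M$ be closed and $K\subset M\setminus N$. The *exterior* of $N$ is the complement of a small open tubular neighbourhood. We call $K$ a *spine* of the exterior if the exterior is a smooth regular neighbourhood of $K$ (see §4). This condition involves no metric.

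**Theorem 4.** Let $M$ be closed and let $K\subset M\setminus N$ be a smooth polyhedron. The following are equivalent.

- (a) $K$ is the cut locus of $N$ for some smooth metric.
- (b) $K$ is a spine of the exterior of $N$.
- (c) Every metric $g_0$ is conformal to a smooth metric $g$ that equals $g_0$ near $N\cup K$ and has $\mathrm{Cu}_g(N)=K$.

Condition (b) is strictly stronger than the conclusions of Theorems A and C; see the example in §5.

**Corollary 5.**

1. Let $M$ be closed and $n\ne4,5$. A smooth polyhedron $K$ is the cut locus of a given point $p\notin K$ for some metric if and only if $M\setminus K$ is homeomorphic to $\mathbb R^n$.
2. Let $P$ be a finite complex and $n\ge\max(6,2\dim P+2)$. If $P$ is contractible, it is homeomorphic to the cut locus of a point for a conformally round metric on $S^n$. If $P\simeq S^l$ with $l\ge2$, the same holds with the point replaced by the standard $S^{n-l-1}$.

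Theorem 4 and Corollary 5 give a higher-dimensional answer to the question of Itoh and Vîlcu, and Corollary 5(2) is a converse to Theorem D. To my knowledge Theorem 1 is new, as are Theorems 3 and 4 for general polyhedra in dimensions $n\ge3$. I make no claim about Finsler metrics or about realizing non-polyhedral sets.

### Facts used

- **(F1)** The function $s$ is positive and continuous. The cut locus is closed and disjoint from $N$. The exponential map sends $\{tx:0\le t<s(x)\}$ diffeomorphically onto $M\setminus \mathrm{Cu}(N)$. In particular, $u$ is smooth off $N\cup\mathrm{Cu}(N)$, and no interior point of an $N$-segment is a cut point [BP, BhP].
- **(F2)** The endpoints of at least two $N$-segments form a dense subset of $\mathrm{Cu}(N)$, and $u$ is not differentiable at them [BP, BhP].
- **(F3)** The function $s$ is locally Lipschitz where it is finite [IT].

## 2. Proof of Theorem 1

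### A generating function

Let $Z'$ be the compact set of points of $K$ within distance $1$ of $Z$. Fix $T\in(0,1/3)$ such that $3T$ is less than $d(Z',N)$ and less than the injectivity radius at all points within distance $2$ of $Z$. In this section, constants $C,c>0$ are uniform over $y\in Z'$.

Fix $y\in Z'$. Let $S_y\subset T_yM$ be the unit sphere, and let $\Lambda_y\subset S_y$ be the set of terminal velocities of $N$-segments ending at $y$. For $p\in S_y$ and $|w|\le T/2$ put
$$q(p)=\exp_y(-Tp),\qquad G(p,w)=u(q(p))+d(q(p),\exp_yw)-u(y).$$
Every $N$-segment to $\exp_yw$ crosses the sphere of radius $T$ about $y$. Hence
$$u(\exp_yw)-u(y)=\min_{p\in S_y}G(p,w),\tag{1}$$
and $p$ is a minimizer whenever $q(p)$ lies on such a segment. Taylor expansion in $w$ gives
$$G(p,w)=\psi(p)+\langle p,w\rangle+R(p,w),\qquad \|R(\cdot,w)\|_{C^2(S_y)}\le C|w|^2.\tag{2}$$
Here $R$ is smooth, and $\psi=G(\cdot,0)\ge0$ is continuous with zero set $\Lambda_y$.

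The points $q(p)$ with $y\in Z'$ and $p\in\Lambda_y$ form a compact set, which misses $N\cup K$ by (F1). So there is $\alpha\in(0,1/2]$ such that $\psi$ is smooth, with uniform $C^4$ bounds, on the closed $\alpha$-neighbourhood of $\Lambda_y$.

For $p\in\Lambda_y$, let $E:p^\perp\to S_y$ be the exponential map of the sphere:
$$E(\zeta)=\cos|\zeta|\,p+\frac{\sin|\zeta|}{|\zeta|}\,\zeta .$$
Put $\phi=\psi\circ E$, $A=D^2\phi(0)$ and $A[\xi]=\langle A\xi,\xi\rangle$. Since $\phi\ge0=\phi(0)$, we have $D\phi(0)=0$ and $A\ge0$.

**Lemma 6.** Let $|\zeta|\le\alpha$.

- (a) $\phi(\zeta)\le A[\zeta]+C|\zeta|^4$.
- (b) If $\phi(\zeta)=0$, then $A[\zeta]\le C|\zeta|^4$.
- (c) If $A\kappa=0$ and $|\kappa|=1$, then $|D^3\phi(0)(\kappa,\kappa,\xi)|\le C\sqrt{A[\xi]}$ for all $\xi\in p^\perp$.

*Proof.* (a) We have $\phi(\zeta)\le\phi(\zeta)+\phi(-\zeta)=A[\zeta]+O(|\zeta|^4)$.

(b) The function $k(t)=\phi(t\zeta)$ has double zeros at $0$ and $1$. Taylor's formula at $0$ gives $0=6k(1)-2k'(1)=k''(0)+O(|\zeta|^4)$.

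(c) Nonnegativity forces $D^3\phi(0)(\kappa,\kappa,\kappa)=0$. Thus, for every real $\lambda$,
$$0\le\lim_{t\to0}\frac{\phi(t\kappa+t^2\lambda\xi)}{t^4}
=\tfrac12\lambda^2A[\xi]+\tfrac12\lambda D^3\phi(0)(\kappa,\kappa,\xi)+\tfrac1{24}D^4\phi(0)(\kappa,\kappa,\kappa,\kappa).$$
The discriminant in $\lambda$ is therefore nonpositive, which is the claim. ∎

### Tangent vectors to the cut locus

Call $w\in T_yM$ *tangent* if $w=\lim w_i/t_i$ with $t_i\downarrow0$ and $\exp_yw_i\in K$. Call a unit vector $e$ *normal* if $\langle w,e\rangle\le0$ for every tangent $w$.

The next proof uses a maximization device familiar from the propagation of singularities; compare [CCF].

**Lemma 7.** If $e$ is normal, then $\langle p,e\rangle\le0$ for some $p\in\Lambda_y$.

*Proof.* Put $h(w)=\min_{p\in\Lambda_y}\langle p,w\rangle$. As $w\to0$, the minimizers in (1) approach $\Lambda_y$. Since $\psi\ge0$, (2) gives
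$$u(\exp_yw)-u(y)=h(w)+o(|w|).\tag{3}$$

For small $r$, let $y_r$ maximize $u$ on $\bar B(y,r)$. We claim that $y_r\in K$. Otherwise $u$ is smooth at $y_r$ with unit gradient. Then $y_r$ lies on the boundary sphere, and $\nabla u(y_r)$ is the outward radial vector. The $N$-segment to $y_r$ would contain $y$ in its interior, contradicting (F1).

Let $w$ be a limit point of $r^{-1}\exp_y^{-1}y_r$ as $r\to0$. It is tangent, so $\langle w,e\rangle\le0$. By (3), it maximizes $h$ on the unit ball; in particular $h(w)\ge0$. Since $h$ is superadditive and positively homogeneous, for $t>0$ we have
$$h(w)+t\,h(e)\le h(w+te)\le\sqrt{1+t^2}\;h(w).$$
Letting $t\downarrow0$ gives $h(e)\le0$. ∎

The following lemma is the key step. It is a one-sided refinement of (F3), in which the Lipschitz bound $C|\xi|$ is replaced by $C\sqrt{A[\xi]}$.

**Lemma 8.** For $p\in\Lambda_y$ and $\xi\in p^\perp$, there is a real number $b\le C\sqrt{A[\xi]}$ such that $A\xi+bp$ is tangent.

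*Proof.* Put $p_t=E(-t\xi)$. By (F1), for small $t$ the point $q(p_t)$ lies on a unique maximal $N$-segment, whose initial vector depends smoothly on $t$. For $t=0$ this segment ends at $y$. By (F3), for small $t$ it ends at a cut point $\exp_yw_t$ with $w_t=O(t)$.

Along a sequence $t\downarrow0$, the vectors $w_t/t$ converge to a tangent vector $w=\bar w+bp$, where $\bar w\perp p$. The point $p_t$ minimizes $G(\cdot,w_t)$. By (2),
$$G(E(\zeta),w_t)=\phi(\zeta)+t\langle E(\zeta),w\rangle+o(t)\quad\text{in }C^2,\tag{4}$$
and $\langle E(\zeta),w\rangle=b+\langle\bar w,\zeta\rangle-\frac b2|\zeta|^2+O(|\zeta|^3)$. The gradient of (4) vanishes at $\zeta=-t\xi$, which gives $\bar w=A\xi$. It remains to bound $b$.

*Case 1: $\Lambda_y$ contains some $p'\ne p$.* Write $p'=\cos\omega\,p+\sin\omega\,\kappa$, with $0<\omega\le\pi$ and $\kappa\perp p$ a unit vector. From $G(p_t,w_t)\le G(p',w_t)$ and (2) we get $\langle p,w\rangle\le\langle p',w\rangle$. Hence
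$$b(1-\cos\omega)\le\sin\omega\,\langle A\xi,\kappa\rangle\le\omega\sqrt{A[\xi]\,A[\kappa]}.$$
We have $A[\kappa]\le C\omega^2$. This follows from Lemma 6(b) if $\omega\le\alpha$, and from the bound on $A$ otherwise. Since $1-\cos\omega\ge2\omega^2/\pi^2$, the bound on $b$ follows.

*Case 2: $\Lambda_y=\{p\}$.* Suppose $A$ is positive definite. For $w'$ near $0$, all minimizers of $G(\cdot,w')$ are near $p$. By the implicit function theorem the minimizer is then unique and smooth in $w'$. So $u$ is smooth near $y$, contradicting (F2).

Hence $A\kappa=0$ for some unit vector $\kappa$. The second derivative of (4) in the direction $\kappa$ is nonnegative at the minimizer $-t\xi$:
$$0\le-t\,D^3\phi(0)(\kappa,\kappa,\xi)-tb+o(t).$$
Lemma 6(c) now bounds $b$. ∎

### End of the proof

Let $z$ and $y$ be as in the theorem, with $\varepsilon_0\le T/2$. Write $\delta=\delta(z)$ and $z=\exp_y(\delta e)$. Since $y$ minimizes $d(z,\cdot)$ on $K$, the vector $e$ is normal. By Lemma 7 we can choose $p\in\Lambda_y$ with
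$$e=-\theta p+\xi,\qquad\theta\ge0,\quad\xi\perp p,\quad\theta^2+|\xi|^2=1.$$
Pairing $e$ with the tangent vector of Lemma 8 gives $A[\xi]\le b\theta\le C\theta\sqrt{A[\xi]}$. Therefore
$$A[\xi]\le C\theta^2.$$

For $0\le\lambda\le\alpha$ we have
$$\langle E(-\lambda\xi),e\rangle=-\theta\cos(\lambda|\xi|)-|\xi|\sin(\lambda|\xi|)\le-\tfrac12\big(\theta+\lambda(1-\theta^2)\big)\le-\tfrac14(\theta+\lambda).$$
Use $E(-\lambda\xi)$ as a competitor in (1). By (2) and Lemma 6(a), there is a constant $C_0$ such that
$$u(z)-u(y)\le C_0(\lambda^2\theta^2+\lambda^4)-\tfrac14\delta(\theta+\lambda)+C_0\delta^2.$$

Put $\rho=(\delta/(16C_0))^{1/3}$, which is at most $\alpha$ when $\varepsilon_0$ is small. Take $\lambda=0$ if $\theta\ge\rho$, and $\lambda=\rho$ otherwise. In both cases
$$u(z)-u(y)\le-\tfrac18\delta\rho+C_0\delta^2.$$
This proves the first inequality for small $\varepsilon_0$.

Finally, let $q'=\exp_z(-T\nabla u(z))$. Then $u\le u(q')+d(q',\cdot)$, with equality at $z$. Taylor expansion of the right side gives
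$$u(y)-u(z)\le\delta\langle\nabla u(z),v\rangle+C\delta^2.$$
The second inequality follows after decreasing $c$ and $\varepsilon_0$.

**Optimality.** Let $N=\{(t,t^2/2)\}\subset\mathbb R^2$, so that $K=\{0\}\times[1,\infty)$. For $z=(\delta,1)$ we have $y=(0,1)$, $u(y)=1$ and
$$u(z)^2=1+\delta^2+\min_t\,(t^4/4-2\delta t).$$
The minimum is attained at $t=(2\delta)^{1/3}$. Hence $u(y)-u(z)\sim\frac38(2\delta)^{4/3}$ and $\langle\nabla u(z),v\rangle\sim(2\delta)^{1/3}$. The $N$-segment through $z$ ends at $(0,1+t^2/2)$, at distance $\sim\frac12(2\delta)^{2/3}$ from $z$.

To get closed examples in every dimension, close up the parabola far from its vertex, place it in a large flat torus, and take the product with another flat torus. ∎

### Proof of Corollary 2

Take $Z=M$ and $\varepsilon_0<d(N,K)$. By Theorem 1 and the first variation formula, the upper right derivative of $t\mapsto\delta(\gamma_x(t))$ is at most $-c\delta^{1/3}$ whenever $t<s(x)$ and $\delta\le\varepsilon_0$.

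So once $\delta\le\varepsilon_0$, the function $\delta^{2/3}$ decreases at rate at least $2c/3$ until it vanishes at $t=s(x)$. This proves part 1 where $\delta\le\varepsilon_0$. Elsewhere part 1 holds because $s$ is bounded. The example above shows optimality.

It also follows that for $0\le\varepsilon<\varepsilon_0$ there is exactly one time $s_\varepsilon(x)\in(0,s(x)]$ at which $\delta=\varepsilon$. Uniqueness and compactness make it continuous in $(x,\varepsilon)$. For $\varepsilon>0$ it is Lipschitz in $x$, because $\delta(\gamma_x(t))$ is Lipschitz in $(x,t)$ and decreases in $t$ at a definite rate near the level $\varepsilon$. Together with (F1), this gives part 2.

The map $(x,r)\mapsto\gamma_x(s_r(x))$ is a continuous surjection from the compact space $S\nu\times[0,\varepsilon]$ onto $\{\delta\le\varepsilon\}$. It satisfies $\delta=r$, is injective for $r>0$, and is the cut point map for $r=0$. This gives part 3. ∎

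## 3. Proof of Theorem 3

We smooth a suitable union of balls centred on $K$. The idea is inspired by the relation between a Euclidean union of balls, its dual complex and its medial axis [E, AK], and by the standard regularized minimum.

Write $K=f(P)$, and realize $P$ in $\mathbb R^m$ with the standard basis vectors as vertices. Both $f$ and $f^{-1}$ are Lipschitz on each simplex of the triangulation, hence locally Lipschitz. So $f|_P$ is bi-Lipschitz. Below, $r>0$ is small and all constants are independent of $r$.

### Step 1: a cover adapted to the faces

Let $K^k$ be the image of the $k$-skeleton of $P$. Fix a small $\kappa\in(0,1/2]$, and put $\rho_k=\kappa^kr$ for $0\le k<n$. Set
$$X_0=K^0,\qquad X_k=\{y\in K^k:d(y,K^{k-1})\ge\rho_{k-1}/8\}\quad(k\ge1).$$
Choose a maximal $\rho_k/4$-separated subset of each $X_k$. List all the chosen points as $p_j=f(a_j)$, and put $r_j=\rho_k$ when $p_j\in X_k$. Then:

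- **(C1)** Every point of $K$ is within $r_j/2$ of some $p_j$.
- **(C2)** If $\sigma$ is a closed simplex of $P$ and $d(p_j,f(\sigma))\le6r_j$, then $a_j\in\sigma$.

For (C1), given $y\in K$, take the least $k$ with $d(y,K^k)<\rho_k/4$. A nearest point of $K^k$ lies in $X_k$, so it is within $\rho_k/4$ of a chosen point of $X_k$.

For (C2), suppose that $p_j\in X_k$ with $k\ge1$ and that $a_j\notin\sigma$. Some coordinate is positive at $a_j$ and vanishes on $\sigma$. Moving its weight to another vertex in the support of $a_j$ gives a point of the $(k-1)$-skeleton. Thus $a_j$ is within $\sqrt2\,d(a_j,\sigma)$ of that skeleton. Hence $d(p_j,f(\sigma))\ge c_0\rho_{k-1}$, where $c_0>0$ depends only on $f$ and $g$. Choosing $\kappa<c_0/6$ proves (C2) for $k\ge1$. For $k=0$ it holds when $r$ is small.

Call a nonempty index set $J$ *admissible* if the open balls $B(p_j,3r_j)$, $j\in J$, have a common point. A packing argument gives $|J|\le C$. Moreover, all $a_j$ with $j\in J$ lie in one simplex of $P$. To see this, choose $i\in J$ with $r_i$ least and apply (C2) to a simplex containing $a_i$.

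Let $\Delta_J$ be the simplex of probability vectors supported in $J$, and let $\mathcal N$ be the union of the $\Delta_J$ over admissible $J$. For $\mu\in\mathcal N$ we can define
$$y_\mu=f\Big(\sum_j\mu_ja_j\Big)\in K.$$

### Step 2: the defining function

Let $\chi(t)=\exp(1-1/t)$ for $t>0$ and $\chi(t)=0$ for $t\le0$. Then $\chi$ is smooth, $\chi(1)=1$ and $0\le\chi'\le2$. Let $\Theta\in C^1[0,1]$ be the primitive of $(\chi|_{[0,1]})^{-1}$ with $\Theta(0)=0$. Then $0\le\Theta,\Theta'\le1$, and $\Theta''\ge1/2$ on $(0,1]$. Also $\Theta\circ\chi$ is smooth on $(-\infty,1]$, since its derivative is $t\chi'(t)$.

Put $\eta=\rho_{n-1}^2/10$ and $Q_j(x)=d(x,p_j)^2-r_j^2$. For $x\in M$ and $\mu\in\mathcal N$ define
$$h(\mu)=\sum_j\mu_jQ_j(y_\mu)+\eta\sum_j\Theta(\mu_j),\qquad \Psi(x,\mu)=d(x,y_\mu)^2+h(\mu),$$
$$F(x)=\min_{\mu\in\mathcal N}\Psi(x,\mu),\qquad W=\{F\le0\},\qquad U=\{F<\eta\}.$$
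Since $h\ge-r^2$, the set $W$ is compact and lies within distance $r$ of $K$. Taking $\mu$ to be a vertex gives $F\le Q_j+\eta$. So $F<0$ on $K$, by (C1).

Suppose $J$ is admissible and $d(x,y_\mu)\le2r$ for some $\mu\in\Delta_J$. We claim that on $\Delta_J$
$$\Psi(x,\mu)=\sum_j\mu_jQ_j(x)+\eta\sum_j\Theta(\mu_j)+\mathcal E(x,\mu),\qquad\|\mathcal E(x,\cdot)\|_{C^2(\Delta_J)}=O(r^3).\tag{5}$$
Indeed,
$$\mathcal E=d(x,y_\mu)^2+\sum_j\mu_j\big(d(y_\mu,p_j)^2-d(x,p_j)^2\big).$$
This vanishes identically if $d$ is Euclidean and $y_\mu=\sum\mu_jp_j$. In general, use normal coordinates at $x$, dilated by $1/r$. All the points involved stay in a bounded set, on which $r^{-2}d^2$ is Euclidean up to $O(r)$ in $C^2$. The $a_j$ lie in one simplex, on which $f$ is smooth, and their mutual distances are $O(r)$. So in these coordinates $y_\mu=\sum\mu_jp_j+O(r)$ in $C^2(\Delta_J)$. This proves (5).

Since $\eta$ is a fixed multiple of $r^2$, we may take $r$ so small that $\mathcal E$, its gradient and its Hessian have norm at most $\eta/10$. Then $\Psi(x,\cdot)$ is strictly convex on each such $\Delta_J$.

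### Step 3: the minimizer is unique and smooth on U

Let $x\in U$ and let $\mu$ be a minimizer, with support $J$. Then $d(x,y_\mu)<2r$, so (5) applies. It gives $\sum\mu_jQ_j(x)<2\eta$. Since $\mu$ is an interior minimum on $\Delta_J$, it also gives $|Q_i(x)-Q_j(x)|<2\eta$ for $i,j\in J$. Hence $Q_j(x)<4\eta<r_j^2$, and so
$$\mu_j>0\ \Longrightarrow\ d(x,p_j)<2r_j.\tag{6}$$

Fix $x_0\in U$, and now let $J=J(x_0)=\{j:d(x_0,p_j)<3r_j\}$. By (6), for $x$ near $x_0$ every minimizer lies in $\Delta_J$. By strict convexity it is unique; call it $\mu(x)$.

Extend the smooth function $H=\Psi-\eta\sum\Theta(\mu_j)$ to $\mu$ in a neighbourhood of $\Delta_J$ in $\mathbb R^J$. By the first-order conditions for a convex problem, $\mu$ is the minimizer exactly when there are $t\in\mathbb R^J$ and $\lambda\in\mathbb R$ with $\mu_j=\chi(t_j)$ and
$$\partial_{\mu_j}H(x,\mu)+\eta t_j=\lambda\quad(j\in J),\qquad\sum_j\chi(t_j)=1.\tag{7}$$
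The values $t_j\le0$ encode the inequality conditions at indices with $\mu_j=0$.

We check that the linearization of (7) in $(t,\lambda)$ is invertible. Let $(\dot t,\dot\lambda)$ lie in its kernel, and put $\dot\mu_j=\chi'(t_j)\dot t_j$. Then $\sum\dot\mu_j=0$. Pairing the other equations with $\dot\mu$ gives
$$0=D^2\mathcal E(\dot\mu,\dot\mu)+\eta\sum_j\chi'(t_j)\dot t_j^2\ge\big(\tfrac12-\tfrac1{10}\big)\eta|\dot\mu|^2.$$
So $\dot\mu=0$, and then $\eta\dot t_j=\dot\lambda$ for all $j$. Some $\chi'(t_j)$ is positive, so $\dot\lambda=0$ and $\dot t=0$.

By the implicit function theorem, $\mu(x)$, $F(x)$ and $\pi(x):=y_{\mu(x)}\in K$ are smooth on $U$.

### Step 4: every cut point in W lies in K

For $x\in U$ and any $z\in M$,
$$F(z)\le\Psi(z,\mu(x))=F(x)+d(z,\pi(x))^2-d(x,\pi(x))^2,\tag{8}$$
with equality at $z=x$. Hence $\nabla F(x)=-2\exp_x^{-1}\pi(x)$. If $F(x)=0$, then $x\notin K$, so this gradient is nonzero. Thus $W$ is a domain with $\partial W=\{F=0\}$.

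For $x\in\partial W$, (8) shows that $F<0$ on the open ball about $\pi(x)$ of radius $d(x,\pi(x))$. So the geodesic $[x,\pi(x)]$ is a $\partial W$-segment.

Let $O$ be the union of the half-open segments $[x,\pi(x))$. By (F1), $O$ is open in $W$ and contains no cut point of $\partial W$. Also $O\supset\partial W$, and $O\cup K$ is closed. Therefore $W\setminus(O\cup K)$ is open and closed in $M\setminus K$.

Every component of $M\setminus K$ contains the barycentre of an $n$-simplex of the triangulation. For small $r$, no such barycentre lies in $W$. Hence $W=O\cup K$, and $\mathrm{Cu}(\partial W)\cap W\subset K$.

### Step 5: every point of K is a cut point

By (6) and (C2), $\pi$ maps $f(\sigma)$ into itself for every simplex $\sigma$ of $P$. A continuous self-map of a simplex that preserves every face is onto, by a degree argument. So $\pi(f(\sigma))=f(\sigma)$.

Let $\sigma$ be a maximal simplex of $P$, and let $y$ lie in the image of its relative interior. Choose $x_0\in f(\sigma)$ with $\pi(x_0)=y$. Put $\mu^0=\mu(x_0)$ and $v_0=\exp_y^{-1}x_0$. Since $\dim\sigma<n$, there is a unit vector $\xi$ normal to $f(\sigma)$ at $y$. Set
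$$x_t=\exp_y(v_0+t\xi),\qquad I=\{t:|v_0+t\xi|^2+h(\mu^0)\le0\}=[t_-,t_+].$$
Since $F(x_0)<0$, we have $t_-<0<t_+$. For $t\in I$ we have $x_t\in W$.

We claim that $\mu(x_t)=\mu^0$ on $I$. The set where this holds is closed and contains $0$. Suppose it contains $t_1$, and put $J=J(x_{t_1})$. The $a_j$ with $j\in J$ lie in a simplex containing $f^{-1}(y)$, which is $\sigma$ by maximality. So $y_\mu\in f(\sigma)$ for all $\mu\in\Delta_J$.

The differential of $\mu\mapsto d(x_t,y_\mu)^2$ at $\mu^0$ is $-2\langle v_0+t\xi,\,dy_\mu\rangle$, which is therefore independent of $t$. Hence, for $t\in I$ near $t_1$, the point $\mu^0$ still satisfies the first-order conditions for the convex function $\Psi(x_t,\cdot)$ on $\Delta_J$. It is thus the minimizer. The set is open, and the claim follows.

Now $x_{t_-}$ and $x_{t_+}$ are distinct points of $\partial W$ that $\pi$ maps to $y$. By Step 4, two $\partial W$-segments end at $y$, so $y$ is a cut point. Such points $y$ are dense in $K$, and the cut locus is closed. ∎

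## 4. Proof of Theorem 4

### Regular neighbourhoods

Let $M$ be closed and $K=f(P)$ a smooth polyhedron. Subdivide so that $P$ is a full subcomplex. Let $\beta:M\to[0,1]$ be the simplexwise linear function equal to $0$ at the vertices of $P$ and to $1$ at all other vertices. The sets $\{\beta\le\varepsilon\}$, $0<\varepsilon<1$, are the usual PL regular neighbourhoods of $K$.

Fix any metric and put $\delta=d(\cdot,K)$. For $z\notin K$ and $Y\in T_zM$, we say that:

- $Y$ *descends $\beta$* if $d(\beta|_{f(\sigma)})(Y)<0$ for every $n$-simplex $f(\sigma)$ containing $z$;
- $Y$ *descends $\delta$* if $\langle Y,v\rangle>0$ for the initial vector $v$ of every shortest geodesic from $z$ to $K$.

Both conditions are convex in $Y$ and open in $(z,Y)$. Along a descending vector field, the corresponding function decreases at a locally uniform rate.

Let $V$ be a domain with $K$ in its interior. A *collaring field* is a smooth vector field on $V\setminus K$, pointing strictly inward along $\partial V$, all of whose trajectories start on $\partial V$ and tend to $K$. After multiplication by a positive function, its flow gives a diffeomorphism $\partial V\times[0,\infty)\to V\setminus K$.

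We call $V$ a *smooth regular neighbourhood* of $K$ if it has a collaring field that descends $\beta$ near $K$. In other words, $V$ is a small PL regular neighbourhood with an outer collar that smooths its boundary. The next lemma shows that this notion does not depend on the triangulation.

**Lemma 9.** For any metric, $V$ is a smooth regular neighbourhood of $K$ if and only if it has a collaring field that descends $\delta$ near $K$. In that case the collaring field can be chosen to agree near $K$ with any prescribed smooth field that descends $\delta$.

*Proof.* Let $\rho$ be $\beta$ or $\delta$. Suppose that a collaring field $Y$ and another field $Y'$ both descend $\rho$ on $\{0<\rho\le\varepsilon\}\subset\operatorname{int}V$. Interpolate from $Y$ to $Y'$ using a cutoff that is supported in $\{\rho<\varepsilon\}$ and equals $1$ near $K$. The result still descends $\rho$ on that set and is unchanged outside it. So it is a collaring field equal to $Y'$ near $K$.

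It therefore suffices to find one field that descends both $\beta$ and $\delta$ near $K$. By a partition of unity, it suffices to find one such vector at each $z\notin K$ close to $K$.

Realize the whole triangulation in barycentric coordinates. Write $z=f(\zeta)$ and $\delta=\delta(z)$, and let $L$ be a Lipschitz constant for $f^{-1}$. Obtain $a$ from $\zeta$ by deleting all coordinates that are at most $L\delta$ and renormalizing. Then $|a-\zeta|=O(\delta)$.

If $y=f(b)$ is any nearest point of $K$, then $|b-\zeta|\le L\delta$. So the support of $a$ lies in the supports of both $b$ and $\zeta$. In particular $a\in P$. Put $Y=\exp_z^{-1}f(a)$.

Every $n$-simplex $\sigma$ containing $\zeta$ contains $a$, so
$$d(\beta|_{f(\sigma)})(Y)=-\beta(z)+O(\delta^2).$$
By fullness, deleting the coordinates of $\zeta$ at vertices outside $P$ and renormalizing gives a point of $P$. Hence $\delta\le C\beta(z)$, and $Y$ descends $\beta$ when $\delta$ is small.

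In normal coordinates at $z$, we have $Y=y+df_b(a-b)+O(\delta^2)$. The point $b+t(a-b)$ lies in $P$ for small $t$ of both signs. Since $y$ is nearest to $z$, it follows that $\langle y,df_b(a-b)\rangle=0$. Thus $\langle Y,y\rangle=\delta^2+O(\delta^3)>0$, and $Y$ descends $\delta$. ∎

### The equivalences

By uniqueness of tubular neighbourhoods in $M\setminus K$, condition (b) does not depend on the choice of exterior. The implication (c)⇒(a) is trivial.

**(a)⇒(b).** For small $\varepsilon$, the field $\nabla u$ is a collaring field on the exterior $\{u\ge\varepsilon\}$, by (F1). It descends $\delta$ near $K$ by Theorem 1. Lemma 9 gives (b).

**(b)⇒(c).** This is a conformal version of Weinstein's gluing construction [W]. Apply Theorem 3 to $g_0$ to obtain $W$, and put $d_W=d_{g_0}(\cdot,\partial W)$. By Theorem 1 applied to $\partial W$, the field $\nabla d_W$ descends $\delta=d_{g_0}(\cdot,K)$ near $K$. In particular, $W$ is a smooth regular neighbourhood of $K$; this does not use (b).

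Let $d_0=d_{g_0}(\cdot,N)$, and take the exterior $V=\{d_0\ge\varepsilon\}$ with $\varepsilon$ small. By (b) and Lemma 9, we may identify $V\setminus K$ with $\partial V\times[0,\infty)$ so that $\partial_t$ is a positive multiple of $\nabla d_W$ near $K$.

Choose a continuous function $u_0$ on $M$ that is smooth off $N\cup K$, equals $d_0$ near $\{d_0\le\varepsilon\}$, and equals $d_W$ near $K$. The set where $\partial_tu_0\le0$ is a compact subset of $\partial V\times(0,\infty)$.

Choose a smooth nondecreasing function $k(t)$ that vanishes near $0$, equals $1$ for large $t$, and has $k'>0$ on this compact set. Extend it by $0$ outside $V$ and by $1$ on $K$. For a large constant $B$, the function $\tilde u=u_0+Bk$ has no critical points off $N\cup K$. Define
$$g=|d\tilde u|_{g_0}^2\;g_0 .$$
The conformal factor equals $1$ near $N\cup K$, so $g$ extends to a smooth metric on $M$. Off $N\cup K$ we have $|d\tilde u|_g=1$.

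We claim that $\tilde u=d_g(\cdot,N)$. Near $N\cup K$, the function $\tilde u$ is a distance function plus a constant. So it is $1$-Lipschitz for $g$ everywhere. It vanishes on $N$, which gives $\tilde u\le d_g(\cdot,N)$.

Conversely, follow the unit field $-\nabla^g\tilde u$ from a point $z\notin N\cup K$. Since $\tilde u$ is bounded, the trajectory reaches $N\cup K$ in finite time. It cannot reach $K$, because $\delta$ increases along it near $K$. So it reaches $N$, with length $\tilde u(z)$. The claim follows by density.

By (F1) and (F2), $\mathrm{Cu}_g(N)$ is the closure of the set of points of $M\setminus N$ where $\tilde u$ is not differentiable. The function $\tilde u$ is smooth off $N\cup K$ and equals $d_W+B$ near $K$. By the choice of $W$, this closure is $K$. ∎

## 5. Applications

**Proof of Corollary 5(1).** Necessity is (F1). Conversely, suppose $M\setminus K$ is homeomorphic to $\mathbb R^n$. Let $W$ be a smooth regular neighbourhood of $K$, and put $D=M\setminus\operatorname{int}W$.

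Then $M\setminus K$ is $D$ with an open collar attached. So $D$ is contractible. For $n\ge3$ its boundary is simply connected, because $\mathbb R^n$ is simply connected at infinity. Hence $D$ is a smooth disc. This follows from the classification of surfaces for $n=2$, the Poincaré conjecture for $n=3$, and the h-cobordism theorem for $n\ge6$ [M2, §9].

Thus $W$ is an exterior of the centre of $D$. A diffeomorphism compactly supported in $M\setminus K$ moves this centre to $p$. Now apply Theorem 4. ∎

**Proof of Corollary 5(2).** Embed $P$ linearly in a coordinate chart of $S^n$, with image $K$, and let $W$ be given by Theorem 3. Then $W$ is a smooth regular neighbourhood of $K$, and $W\simeq P$ is simply connected. Since $K$ has codimension at least $3$, the boundary $\partial W\simeq W\setminus K$ is also simply connected.

Let $\Sigma\subset\operatorname{int}W$ be a point, respectively an embedded $l$-sphere, whose inclusion into $W$ is a homotopy equivalence. In the second case $n\ge2l+2$, so by general position $\Sigma$ exists and is unknotted in $S^n$.

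The complement in $W$ of an open tube around $\Sigma$ is a simply connected h-cobordism, by general position, excision and duality. Since $n\ge6$, it is a product [M2]. So $W$ is a tubular neighbourhood of $\Sigma$. After a diffeomorphism of $S^n$, it is an exterior of a point, respectively of the standard $S^{n-l-1}$. Apply Theorem 4(c) to the round metric. ∎

**Example: the new obstruction is strictly stronger.** Let $L_1=L(7,1)$ and $L_2=L(7,2)$. Milnor [M1] proved that $L_1\times S^4$ and $L_2\times S^4$ are h-cobordant but not diffeomorphic. Let $H$ be an h-cobordism between them, and put
$$M=(L_1\times D^5)\cup H\cup(L_2\times D^5),\qquad N=L_1\times0,\qquad K=L_2\times0.$$

An h-cobordism of dimension at least $6$ with one boundary component removed is an open collar of the other [S]. So $M\setminus K\cong N\times\mathbb R^5$ and $M\setminus N\cong K\times\mathbb R^5$, with $N$ and $K$ as zero sections. Consequently:

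- $M\setminus K$ carries a Morse–Bott function with critical set $N$ whose gradient flow deforms it onto $N$;
- $M/K$ is the Thom space of $\nu$;
- $M\setminus N$ deformation retracts onto $K$.

Nevertheless, $K$ is not the cut locus of $N$ for any smooth metric. If it were, Theorem 1 and Corollary 2 would show that each maximal $N$-segment crosses the smooth hypersurface $\{\delta=\varepsilon\}\cong L_2\times S^4$ exactly once, and transversally. This would give a diffeomorphism $L_1\times S^4\cong S\nu\to L_2\times S^4$, which is impossible.
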